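\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rib}{\mathcal{P}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mY}{\mathsf{Y}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
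\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The exact Morse index of disc stackings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Morse index and the nullity of the free boundary minimal disc stackings in the unit ball constructed by Carlotto, Schulz and Wiygul. With $N\geq3$ layers and a large number $m$ of ribbons between adjacent layers, the index is $(N-1)m-1+2\ceil{m(1-\cos(\pi/N))}$ and all Jacobi fields come from rotations. For $N\geq4$ we exclude a sparse Diophantine set of values of $m$, on which the formula holds up to an error of at most two. Thus the index grows at an irrational rate as soon as there are four layers. It follows that a single topological type can carry arbitrarily many nondegenerate embedded free boundary minimal surfaces with pairwise different indices, and that the ratio of the index to the first Betti number can be arbitrarily close to one.
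\end{abstract}

\section{Introduction}

The following theorem gathers our results. It concerns the embedded free boundary minimal surfaces $\Sigma_{N,m}\subset\B^3$ of \cite[Theorem 1.1]{CSW}, which consist of $N$ nearly equatorial discs, each joined to the next by $m$ half-catenoidal ribbons.

\begin{theorem}\label{thm:main}
Let $N\geq3$. There exist $m_0=m_0(N)$ and $C_0=C_0(N)$ such that the following holds for every $m>m_0$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $N=3$, or if $N\geq4$ and $\dist\bigl(m\cos\frac\pi N,\Z\bigr)\geq C_0/m$, then
\begin{align}\label{eqn:main}
\ind(\Sigma_{N,m})&=(N-1)m-1+2\ceil[\Big]{m\Bigl(1-\cos\frac\pi N\Bigr)},
&\nul(\Sigma_{N,m})&=3.
\end{align}
\item For the remaining values of $m$ the index differs from the value in \eqref{eqn:main} by at most $2$, and the nullity is at most $5$. For every $\eta>0$ the number of these values up to $X$ is $O(X^\eta)$.
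\end{enumerate}
\end{theorem}

The estimates known so far were $(N-1)m\leq\ind\leq\ind+\nul\leq(5N-3)m+N$, see \cite[Remark 1.4]{CSW}. For $N=3$, where the surface has connected boundary and genus $m-1$, the theorem gives index $3m$ if $m$ is odd and $3m-1$ if $m$ is even. Nullity three means that the surface is \emph{nondegenerate}: its only Jacobi fields are the infinitesimal rotations. We do not decide whether the surfaces in (ii) are nondegenerate.

The theorem results from Proposition \ref{pro:reduction}, which reduces the question to an explicit finite-dimensional quadratic form, and Proposition \ref{pro:signature}, which computes the signature of that form. The count can be read as follows. Each ribbon contributes one unstable direction, and the vertical translation contributes one more. The others are waves in which the ribbons slide along the boundary circle. Such a wave, of frequency $k\geq1$, is unstable when $k<m(1-\cos(\pi/N))$.

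A first consequence strengthens the polymorphism statement \cite[Corollary 1.2]{CSW}.

\begin{corollary}[Topology does not determine the index]
For every positive integer $k$ there exist $k$ nondegenerate, properly embedded free boundary minimal surfaces in $\B^3$ with connected boundary, equal genus and pairwise different Morse indices.
\end{corollary}

\begin{proof}
Given $q\in\mathbb N$ set $\gamma=q\cdot k!$, and let $N_i=2i+1$ and $m_i=1+\gamma/i$ for $i=1,\ldots,k$. By \cite[Theorem 1.1]{CSW}, for large $q$ each $\Sigma_{N_i,m_i}$ has genus $\gamma$ and connected boundary. Outside a set of $q$ of density zero, Theorem \ref{thm:main}\,(i) applies to all $k$ surfaces. As $q\to\infty$ the ratio $\ind(\Sigma_{N_i,m_i})/\gamma$ tends to $2+\frac2i\bigl(1-\cos\frac{\pi}{2i+1}\bigr)$, which is strictly decreasing in $i$.
\end{proof}

Few free boundary minimal surfaces in $\B^3$ have a known index. The disc has index $1$ and the critical catenoid has index $4$ \cite{Dev,SZ,Tran20}. Recently Karpukhin and Schulz \cite{KS} and, independently, Tran \cite{Tran26} showed that the prismatic surfaces of genus zero with $m\geq3$ boundary components have index $2m$ and nullity $3$. These include the doublings of \cite{FPZ}, which are the case $N=2$; our proof recovers their index for large $m$. In \cite{KS} it is also shown that the antiprismatic surfaces of genus one with connected boundary have index $5$, which agrees with \eqref{eqn:main} for $(N,m)=(3,2)$. The genus one critical catenoid is treated in \cite{G1}. The triplings were first constructed by Kapouleas and Wiygul \cite{KW}.

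The bounds in \cite{CSW} rest on the partitioning method of Montiel and Ros \cite{MR}. Our argument is instead asymptotic, like the computation by Kapouleas and Zou \cite{KZ} of the index of certain doublings in $\Sp^3$. The idea that small necks are governed by a finite system of interacting points goes back to Traizet \cite{Tra}; see \cite[Section 5]{Uniton} for index computations on his surfaces in $\R^3$.

The main difficulty is one of scales. The ribbons have waist radius $\tau$ exponentially small in $m$, and the second variation of a sliding motion of unit speed is of order $\tau^2$, up to powers of $m$. This is far below the accuracy with which the construction describes the ribbons. We therefore slide each ribbon by a cutoff of the \emph{exact} Jacobi field of the rotation about the vertical axis. The second variation then sees only the region where the cutoff is not constant, and there we determine the surface with exponentially small relative error.

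\begin{remark}[Index growth in terms of topological data]
The first Betti number of $\Sigma_{N,m}$ is $b_1=(N-1)(m-1)$. Hence for $N\geq3$
\[
\lim_{m\to\infty}\frac{\ind(\Sigma_{N,m})}{b_1(\Sigma_{N,m})}=1+\frac{2-2\cos(\pi/N)}{N-1}.
\]
This number is irrational for $N\geq4$ and tends to $1$ as $N\to\infty$. The inequality $\ind\geq\frac13b_1$ of \cite{ACS,Sar} therefore cannot be improved to $\ind\geq c\,b_1-C$ with any $c>1$, even for embedded surfaces with connected boundary.
\end{remark}

\section{Fine geometry of the stackings}\label{sec:geometry}

\paragraph{Notation.}
We fix $N\geq2$, take $m$ large, and let $\Sigma=\Sigma_{N,m}$ be any surface provided by \cite[Proposition 2.9]{CSW}, for a fixed choice of the H\"older and weight exponents there. Constants $c,C>0$ do not depend on $m$. We write $O(\eps)$ for any quantity bounded by $Ce^{-cm}$, and we call a quantity or a linear map \emph{moderate} if it is bounded by $m^C$. A moderate multiple of $O(\eps)$ is again $O(\eps)$.

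The layers are numbered $j=1,\ldots,N$ from below. Let $\rib$ be the set of the $(N-1)m$ ribbons. A ribbon $p$ in the $i$-th gap joins layers $i$ and $i+1$. It has waist radius $\tau_p=\tau_i$ and longitude
\[
\theta_p\in(-1)^{i-1}\tfrac{\pi}{2m}+\tfrac{2\pi}{m}\Z .
\]
We set $s_{ip}=1$, $s_{i+1,p}=-1$ and $s_{jp}=0$ for all other $j$, and we write $p\sim j$ if $s_{jp}\neq0$. The number $C_{pq}\coloneqq\sum_js_{jp}s_{jq}$ is $2$ for ribbons in the same gap, $-1$ for ribbons in adjacent gaps and $0$ otherwise. Terms with $C_{pq}=0$ are omitted from all sums. We abbreviate $\tau=\tau_1$.

On the unit disc $\B^2$ we use the angle $\theta$ and the distance $\sigma$ to the boundary. The boundary point with angle $\theta_p$ is also called $p$. Around it we define coordinates $(d_p,\vartheta)$ by
\[
\sigma=d_p\cos\vartheta,\qquad\theta-\theta_p=d_p\sin\vartheta,\qquad\abs\vartheta\leq\tfrac\pi2 .
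\]
With $\delta\coloneqq\sqrt\tau$ and $T_p\coloneqq\arcosh(\delta/\tau_p)$ we set
\[
D_p\coloneqq\{d_p<\delta\},\qquad
\Omega_j\coloneqq\B^2\setminus\bigcup_{p\sim j}D_p,\qquad
R_p\coloneqq[-T_p,T_p]\times[-\tfrac\pi2,\tfrac\pi2]\ni(t,\vartheta).
\]
On $\Omega_j$ we write $d=\min_{p\sim j}d_p$. Finally, $\nu$ is the unit normal of $\Sigma$ pointing upward on the lowest layer, $z$ is the height function, and $r\coloneqq\sk{e_3\times x,\nu}$ is the Jacobi field of the rotation about the vertical axis.

\paragraph{Layers and ribbons.}
The next lemma contains all that we need from the construction.

\begin{lemma}[Charts]\label{lem:charts}
The surface $\Sigma$ is obtained from embeddings $X_j\colon\Omega_j\to\Sigma$ and $X_p\colon R_p\to\Sigma$, equivariant under rotation through $2\pi/m$, by identifying $(-s_{jp}T_p,\vartheta)\in R_p$ with the point $(d_p,\vartheta)=(\delta,\vartheta)$ of $\Omega_j$ whenever $p\sim j$. In these charts the following holds.
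\begin{enumerate}[label={\normalfont(\roman*)}]
\item $cm\leq\log(1/\tau)\leq Cm$ and $\tau_i/\tau=\sin(i\pi/N)/\sin(\pi/N)+O(1/m)$.
\item On $\Omega_j$ the induced metric differs from the Euclidean one by $O(\eps)$. Moreover $d^2\abs A^2=O(\eps)$ and $\abs z+d\abs{\nabla z}\leq m^C\tau$.
\item On $\Omega_j\cap\{d\geq\frac1{10m}\}$ the map $X_j$ is within $m^C\tau$ of the inclusion $\B^2\subset\B^3$ in $C^{2,\alpha}$.
\item On $R_p$ the induced metric is $(\tau_p\cosh t)^2\bigl(dt^2+d\vartheta^2+O(\eps)\bigr)$, and
\[
(\tau_p\cosh t)^2\abs A^2=2\sech^2t+O(\eps),\qquad r(0,\vartheta)=\pm\sin\vartheta+O(\eps).
\]
For a constant $h_p$ we have $z=h_p+\tau_pt+O(\eps)\tau$ in $C^1(R_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All references in this proof are to \cite{CSW}. The radii are defined in Section 2 by $\tau_i=x_im^{-1}\exp(-c_Nm+\zeta_n+\zeta_i/m)$, where $c_N>0$ and the parameters $\zeta_i$ are bounded by Proposition 2.9. By Lemma A.1, $x$ is the positive eigenvector of the adjacency matrix of a path with $N-1$ vertices, so $x_i$ is proportional to $\sin(i\pi/N)$. This gives (i).

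By Proposition 2.9, $\Sigma$ is the graph of a function $u$ over an initial surface with metric $g$, and $(\rho/m)^\beta u$ is bounded by $C\tau$ in $C^{2,\alpha}(\rho^2g)$. Here $\beta>0$, and $\rho$ equals $(\tau_p\cosh t)^{-1}$ on the ribbons and is comparable to $\max\{1/d,m\}$ on the layers. We let $X_p$ and $X_j$ be the maps $\kappa_i$ (suitably rotated) and $\varpi_j^{-1}$ of Section 2, followed by the graph map.

For the initial surface, the claims on the metric and on $\abs A^2$ are Lemma 2.2 on $R_p$ and Lemma 2.3\,(ii)--(v) on $\{d\geq m^{-4}\}$. For $\delta\leq d_p\leq m^{-4}$ the initial surface is, in spherical coordinates, the graph of the latitude $h_p\pm\tau_p\arcosh(d_p/\tau_p)$. Its slope is at most $2\tau_p/\delta$ and its height at most $Cm\tau$, which gives the claim on the metric there; Lemma 2.2\,(iii) bounds $\abs A^2$. The claims on $z$, $r$ and $X_j$ can be read off from the definition of the initial surface, whose heights are at most $Cm\tau$ and are interpolated by cutoff functions at scale $1/m$. For instance, on $R_p$ one has $z=(1-\tau_p\cosh t\cos\vartheta)\sin(h_p+\tau_pt)$.

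Passing to the graph changes $\rho^2g$ and $\rho^{-2}\abs A^2$ by $O(\eps)$, by Corollary 2.11. The remaining claims persist by the bound on $u$, which on $R_p$ gives $\nm u_{C^2(R_p)}\leq C\tau(m\delta)^\beta=O(\eps)\tau$.
\end{proof}

In particular $T_p=\log(2\delta/\tau_p)+O(\eps)$ is comparable to $m$.

\paragraph{The Green's function of the disc.}
The second variation of the flat disc is
\[
S(u,v)\coloneqq\int_{\B^2}\nabla u\cdot\nabla v-\int_{\Sp^1}uv,\qquad u,v\in H^1(\B^2).
\]
It has index one, and its kernel consists of the linear functions. We write $\nm\cdot$ for $H^1$ norms. With $\zeta=(1-\sigma)e^{\ii(\theta-\theta_p)}$ we define
\[
\Gamma_p\coloneqq-\frac12+\sum_{n\geq2}\frac{\re\zeta^n}{n-1}=-\frac12-\re\bigl(\zeta\log(1-\zeta)\bigr).
\]
This function is harmonic and smooth away from $p$. Its boundary values are $\Gamma(\theta-\theta_p)$, where
\begin{equation}\label{eqn:Gamma}
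\Gamma(\theta)=\frac12\sum_{\abs n\neq1}\frac{e^{\ii n\theta}}{\abs n-1}.
\end{equation}
If $\eta$ denotes the outward conormal, then $(\partial_\eta-1)\Gamma_p$ equals $\pi$ times the Dirac mass at $p$, minus $\cos(\theta-\theta_p)$. Near $p$ we have the expansion
\begin{equation}\label{eqn:expansion}
\Gamma_p=-\log d_p-\tfrac12+O(d_p\abs{\log d_p}),
\end{equation}
which can be differentiated.

Let $\sk w_p$ be the average of $w$ with respect to $\vartheta$ over the arc $\{d_p=\delta\}$. This is a moderate functional on $H^1(\B^2)$, by the standard inequality
\begin{equation}\label{eqn:trace}
\int_{\{d_p=s\}}w^2\,d\vartheta\leq C\log(1/s)\,\nm w^2\qquad(0<s\leq\tfrac14).
\end{equation}
The truncation $\widehat\Gamma_p\coloneqq\Gamma_p+\min\{0,\log(d_p/\delta)\}$ has moderate $H^1$ norm and satisfies
\begin{equation}\label{eqn:truncated}
S(\widehat\Gamma_p,\varphi)=\pi\sk\varphi_p-\int_{\Sp^1}\varphi\cos(\theta-\theta_p)+O(\eps)\nm\varphi .
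\end{equation}
Indeed, for smooth $\varphi$ the Dirichlet pairing of the second summand with $\varphi$ in the metric $d\sigma^2+d\theta^2$ is $\pi\sk\varphi_p-\pi\varphi(p)$. This metric differs from the Euclidean one by $O(d_p)$, which causes an error of at most $C\delta\nm\varphi$. The boundary term is at most $C\sqrt\delta\nm\varphi$.

\paragraph{Heights and balancing.}
We now describe the layers with exponentially small relative error. Set
\[
U_j\coloneqq\sum_{p\sim j}s_{jp}\tau_p\Gamma_p,\qquad\psi_j\coloneqq-\partial_\theta U_j .
\]
The terms $\cos(\theta-\theta_p)$ cancel within each gap. So $U_j$ and $\psi_j$ are harmonic and satisfy the Robin condition $\partial_\eta u=u$ away from the points $p\sim j$. Under the reflection in the diameter through such a point, $U_j$ is even and $\psi_j$ is odd.

\begin{lemma}[Heights and balancing]\label{lem:heights}
We have $(-1)^{j-1}r=\psi_j+O(\eps)\tau$ in $C^1(\Omega_j\cap\{d\geq\frac1{8m}\})$. Moreover, for every $p\in\rib$,
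\begin{equation}\label{eqn:balance}
2\log\frac2{\tau_p}-1+\sum_{q\neq p}C_{pq}\frac{\tau_q}{\tau_p}\Gamma(\theta_p-\theta_q)=O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j=z\circ X_j$. On each arc $\{d_p=\delta\}$ this function is constant up to $O(\eps)\tau$ in $C^1(d\vartheta)$. We can therefore extend it equivariantly to the half-discs $D_p$ with gradient $O(\eps)\tau$ in $L^2$. Then $\nm{z_j}\leq m^C\tau$.

The height $z$ is harmonic on $\Sigma$ and satisfies $\partial_\eta z=z$ on $\partial\Sigma$. We integrate by parts on $X_j(\Omega_j)$ and compute the flux through the arcs from Lemma \ref{lem:charts}\,(iv). Using Lemma \ref{lem:charts}\,(ii) and \eqref{eqn:trace} we obtain
\[
S(z_j,\varphi)=\pi\sum_{p\sim j}s_{jp}\tau_p\sk\varphi_p+O(\eps)\tau\nm\varphi\qquad\text{for all }\varphi\in H^1(\B^2).
\]
By \eqref{eqn:truncated} the function $\widehat U_j=\sum_ps_{jp}\tau_p\widehat\Gamma_p$ satisfies the same relation. The difference $z_j-\widehat U_j$ is invariant under rotation through $2\pi/m$, so it is orthogonal to the kernel of $S$. Hence
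\begin{equation}\label{eqn:zU}
\nm{z_j-\widehat U_j}=O(\eps)\tau .
\end{equation}

On $\{d\geq\frac1{10m}\}$ the difference is also bounded by $m^C\tau$ in $C^{2,\alpha}$. By interpolation it is $O(\eps)\tau$ in $C^2$. By Lemma \ref{lem:charts}\,(iii), the horizontal part of $(-1)^{j-1}\nu$ is $-\nabla z_j+O(\eps)\tau$ in $C^1$ there. This proves the first claim.

For the second, Lemma \ref{lem:charts}\,(iv) and \eqref{eqn:expansion} give, up to $O(\eps)\tau$,
\[
\sum_js_{jp}\sk{z_j}_p=-2\tau_pT_p,\qquad
\sum_js_{jp}\sk{\widehat U_j}_p=\tau_p\Bigl(2\log\frac1\delta-1\Bigr)+\sum_{q\neq p}C_{pq}\tau_q\Gamma(\theta_p-\theta_q).
\]
By \eqref{eqn:zU} the two sums agree up to $O(\eps)\tau$, which is \eqref{eqn:balance}.
\end{proof}

\section{Morse index and nullity}\label{sec:index}

\paragraph{General setup.}
The index and the nullity of $\Sigma$ are those of the form
\[
Q(f)=\int_\Sigma\bigl(\abs{\nabla f}^2-\abs A^2f^2\bigr)-\int_{\partial\Sigma}f^2,\qquad f\in H^1(\Sigma).
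\]
We say that a quadratic form $\mathfrak q$ on a Hilbert space, both depending on $m$, has \emph{type $(i,n)$} if
\begin{itemize}[nosep]
\item $\mathfrak q\leq-m^{-C}\nm\cdot^2$ on some subspace of dimension $i$, and
\item $\mathfrak q\geq m^{-C}\nm\cdot^2$ on some subspace of codimension $i+n$.
\end{itemize}
In that case $\ind\mathfrak q\geq i$ and $\ind\mathfrak q+\nul\mathfrak q\leq i+n$. Types add under direct sums. They are preserved by perturbations of size $O(\eps)\nm\cdot^2$ and by moderate isomorphisms with moderate inverse. We write $\mathfrak q\simeq\mathfrak q'$ for forms related by these two operations.

\paragraph{Separating the ribbons.}
On the rectangle $R_p$ we consider the form
\[
Q_p(f)\coloneqq\int_{R_p}\bigl(\abs{\nabla f}^2-2f^2\sech^2t\bigr)\,dt\,d\vartheta
\]
and the functional $\ell_p(f)\coloneqq\int f(0,\vartheta)\sin\vartheta\,d\vartheta$. Let $Y_p\subset H^1(R_p)$ be the space of functions that vanish for $t=\pm T_p$ and satisfy $\ell_p(f)=0$. By Lemma \ref{lem:ribbon}, $Q_p$ has type $(1,0)$ on $Y_p$.

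Fix a smooth cutoff $\chi_p=\chi(md_p)$ equal to $1$ for $d_p\leq\frac1{8m}$ and to $0$ for $d_p\geq\frac1{4m}$. We also regard $\chi_p$ as a function on $\Sigma$, given by this formula on the two layers adjacent to $p$, by $1$ on the ribbon $p$, and by $0$ elsewhere. These functions on $\Sigma$ have disjoint supports. For $w=(w_1,\ldots,w_N)\in H^1(\B^2)^N$ we set $S(w)\coloneqq\sum_jS(w_j,w_j)$ and
\begin{align*}
[w]_p&\coloneqq\sum_{j\sim p}s_{jp}\sk{w_j}_p,
&F_{jp}(\varphi)&\coloneqq\frac1{\tau_p}\int_{\B^2}\nabla\chi_p\cdot(\psi_j\nabla\varphi-\varphi\nabla\psi_j),\\
F_p(w)&\coloneqq\sum_{j\sim p}F_{jp}(w_j),
&E_p&\coloneqq\frac1{\tau_p^2}\sum_{j\sim p}\int_{\B^2}\psi_j^2\abs{\nabla\chi_p}^2.
\end{align*}
All of these are moderate. On $H^1(\B^2)^N\oplus\R^\rib$ we define
\[
\mathcal Q(w,b)\coloneqq S(w)+\sum_p\Bigl(\frac{\pi[w]_p^2}{2(T_p-1)}+2b_pF_p(w)+b_p^2E_p\Bigr).
\]

\begin{lemma}[Reduction to the discs]\label{lem:discs}
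If $\mathcal Q\oplus\bigoplus_pQ_p|_{Y_p}$ has type $(i,n)$, then $\ind(\Sigma)\geq i$ and $\ind(\Sigma)+\nul(\Sigma)\leq i+n$.
\end{lemma}

\begin{proof}
Since $\ell_p(r)\neq0$, every $f\in H^1(\Sigma)$ can be written uniquely as
\[
f=f'+\sum_p\frac{b_p}{\tau_p}\chi_pr\qquad\text{with }\ell_p(f')=0\text{ for all }p.
\]
The function $r$ lies in the kernel of $Q$. Subtracting $Q(r,\chi_pf')=0$ and $Q(r,\chi_p^2r)=0$ we get the exact identity
\begin{equation}\label{eqn:exact}
Q(f)=Q(f')+\sum_p\frac{2b_p}{\tau_p}\int_\Sigma\nabla\chi_p\cdot(r\nabla f'-f'\nabla r)+\sum_p\frac{b_p^2}{\tau_p^2}\int_\Sigma r^2\abs{\nabla\chi_p}^2 .
\end{equation}

Next we parametrize the functions $f'$. On $\Omega_j$ put $w_j=(-1)^{j-1}f'\circ X_j$. For $p\sim j$ expand the trace of $w_j$ on $\{d_p=\delta\}$ as $\sk{w_j}_p+\sum_{n\geq1}c_n\phi_n$, where $\phi_n=\cos n(\vartheta+\frac\pi2)$. We extend $w_j$ to $D_p$ by
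\[
w_j=\sk{w_j}_p+\sum_{n\geq1}c_n(d_p/\delta)^n\phi_n+g_{jp},
\]
where $g_{jp}\in H^1(D_p)$ is a new free variable vanishing on the arc. Let $\mathcal E(g)$ be the sum of the Dirichlet energies of the $g_{jp}$. It is positive definite, so $Q\oplus\mathcal E$ has the same index and nullity as $Q$.

On $R_p$, with $p$ in the $i$-th gap, we write
\[
(-1)^{i-1}f'=\bar f+\sum_{j\sim p}s_{jp}e_{jp}+f_p ,
\]
with the following terms. The function $\bar f(t)$ is the linear combination of $\tanh t$ and $t\tanh t-1$ with values $s_{jp}\sk{w_j}_p$ at $t=-s_{jp}T_p$. The function $e_{jp}$ is $\sum_{n\geq1}c_ne^{-n(T_p+s_{jp}t)}\phi_n$ times a cutoff which vanishes for $-s_{jp}t\leq T_p/2$ and equals $1$ for $-s_{jp}t\geq T_p/2+1$. The remainder $f_p$ lies in $Y_p$. The map $(f,g)\mapsto(w,b,(f_p))$ is a linear isomorphism. In what follows, errors are $O(\eps)$ times the squared norm of $(w,b,(f_p))$.

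By Lemma \ref{lem:heights} and Lemma \ref{lem:charts}\,(ii), the last two sums in \eqref{eqn:exact} equal $\sum_p(2b_pF_p(w)+b_p^2E_p)$ up to an error. In $Q(f')$ we may use the flat metrics of $\Omega_j$ and $R_p$, and the potential $2\sech^2t$ on $R_p$. The potential on $\Omega_j$ is an error, because $\int_{\Omega_j}w_j^2/d^2\leq m^C\nm{w_j}^2$ by \eqref{eqn:trace}. The boundary integrals along the ribbons and along $\Sp^1\cap D_p$ are errors too, since these curves have length at most $C\delta$.

It remains to expand $Q_p(f')$. The function $\bar f$ solves $\bar f''+2\bar f\sech^2t=0$, so it is $Q_p$-orthogonal to $f_p$. It is $Q_p$-orthogonal to $e_{jp}$ because $e_{jp}$ has mean zero in $\vartheta$. Its even part has boundary value $[w]_p/2$ and logarithmic derivative $(T_p-1)^{-1}+O(\eps)$ at $T_p$, while its odd part has logarithmic derivative $O(\eps)$. Hence, up to an error,
\[
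Q_p(\bar f)=\frac{\pi[w]_p^2}{2(T_p-1)}.
\]
The function $e_{jp}$ is supported where $\sech^2t=O(\eps)$. It satisfies the Neumann condition for $\vartheta=\pm\frac\pi2$, and it is harmonic except on the region of the cutoff, where it is exponentially small. So its $Q_p$-pairings with $f_p$ and with the function at the other end are errors. For the same reasons $Q_p(e_{jp})=\frac\pi2\sum nc_n^2$ up to an error. Adding the energy of $g_{jp}$ to this we obtain $\int_{D_p}\abs{\nabla w_j}^2$, again up to an error. Altogether $Q(f)+\mathcal E(g)=\mathcal Q(w,b)+\sum_pQ_p(f_p)$ up to an error, and the claim follows.
\end{proof}

\paragraph{The interaction form.}
For $v=(a,b)\in\R^\rib\times\R^\rib$ we define
\begin{equation}\label{eqn:H}
H(v)\coloneqq\sum_{p\neq q}C_{pq}\Bigl[\Bigl(a_pa_q-\frac{\tau_q}{\tau_p}a_p^2\Bigr)\Gamma-2a_pb_q\Gamma'-\Bigl(b_pb_q-\frac{\tau_q}{\tau_p}b_p^2\Bigr)\Gamma''\Bigr]-2\sum_pa_p^2 .
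\end{equation}
The sum runs over ordered pairs, and $\Gamma,\Gamma',\Gamma''$ are evaluated at $\theta_p-\theta_q$. One may think of $a_p$ as the variation of $\tau_p$ and of $b_p/\tau_p$ as the variation of $\theta_p$. We also set
\[
\omega_i(v)\coloneqq\sum_{p\text{ in gap }i}\bigl(a_p\cos(\theta-\theta_p)+b_p\sin(\theta-\theta_p)\bigr),\qquad
\mathcal V\coloneqq\{v:\omega_1=\cdots=\omega_{N-1}=0\}.
\]

\begin{proposition}[Reduction to finite dimensions]\label{pro:reduction}
If $-H|_{\mathcal V}$ has type $(i,n)$, then
\[
\ind(\Sigma)\geq i+3N-2,\qquad\ind(\Sigma)+\nul(\Sigma)\leq i+n+3N .
\]
\end{proposition}

\begin{proof}
Let $\mathcal L_v(w)\coloneqq\sum_p\bigl(\pi a_p[w]_p-b_pF_p(w)\bigr)$ and $\mathcal R(v)\coloneqq\sum_p\bigl(b_p^2E_p-2\pi(T_p-1)a_p^2\bigr)$. Consider
\[
\widetilde{\mathcal Q}(w,v)\coloneqq S(w)-2\mathcal L_v(w)+\mathcal R(v)
=\mathcal Q(w,b)-2\pi\sum_p(T_p-1)\Bigl(a_p+\frac{[w]_p}{2(T_p-1)}\Bigr)^2 .
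\]
Each square plays the role of the negative direction of $Q_p|_{Y_p}$. By Lemma \ref{lem:discs} it thus suffices to show that $\widetilde{\mathcal Q}$ has type $(i+3N-2,n+2)$.

\emph{Step 1: elimination of $w$.} Define $w^v\in H^1(\B^2)^N$ by
\[
w^v_j\coloneqq\sum_{p\sim j}\bigl(s_{jp}a_p\widehat\Gamma_p-b_p\xi_{jp}\bigr),\qquad
\xi_{jp}\coloneqq s_{jp}\partial_\theta\Gamma_p+\frac{\chi_p\psi_j}{\tau_p}.
\]
The singularities in $\xi_{jp}$ cancel, so $\xi_{jp}$ is smooth and $v\mapsto w^v$ is moderate. If $\varphi$ vanishes near $p$, then $S(\psi_j,\chi_p\varphi)=0$ and therefore
\[
S(\xi_{jp},\varphi)=s_{jp}\int_{\Sp^1}\varphi\sin(\theta-\theta_p)+F_{jp}(\varphi).
\]
By density this holds for all $\varphi\in H^1(\B^2)$. Set $\mu_j(v)\coloneqq\omega_j-\omega_{j-1}$, where $\omega_0=\omega_N=0$. Together with \eqref{eqn:truncated} we obtain
\[
S(w^v,w)=\mathcal L_v(w)-\int_{\Sp^1}\mu(v)\cdot w+O(\eps)\abs v\nm w .
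\]

Write $H^1(\B^2)^N=\mathcal W\oplus\mathcal K$. Here $\mathcal K$ consists of the $N$-tuples of linear functions, and $\mathcal W$ of the tuples whose traces are orthogonal to $\cos\theta$ and $\sin\theta$. The substitution $w=w'+\kappa+w^v$, with $w'\in\mathcal W$ and $\kappa\in\mathcal K$, gives
\[
\widetilde{\mathcal Q}\simeq S(w')-2\int_{\Sp^1}\mu(v)\cdot\kappa+\mathcal G(v),\qquad
\mathcal G(v)\coloneqq\mathcal R(v)-\mathcal L_v(w^v)-\int_{\Sp^1}\mu(v)\cdot w^v .
\]
The form $S|_{\mathcal W}$ has type $(N,0)$. The map $\mu$ has kernel $\mathcal V$. Its image is the subspace $\{\sum_j\mu_j=0\}$ of $\mathcal K$, of dimension $2N-2$, and it has a bounded right inverse there, since one ribbon in each gap suffices to produce any $\omega_i$.

Decompose $v=v_0+v_1\in\mathcal V\oplus\mathcal V^\perp$. All terms of $\mathcal G(v)$ that involve $v_1$ can be absorbed by shifting $\kappa$ by a moderate linear function of $v$. What remains is the direct sum of $S|_{\mathcal W}$, of $\mathcal G|_{\mathcal V}$, and of the pairing between $\kappa$ and $v_1$. As $\dim\mathcal K=2N$, this pairing has type $(2N-2,2)$. So it is enough to prove that $\mathcal G=-\pi H+O(\eps)\abs v^2$ on $\mathcal V$.

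\emph{Step 2: evaluation of $\mathcal G$.} Let $v\in\mathcal V$ and $p\sim j$. On the support of $\chi_p$ we have
\[
w^v_j=s_{jp}a_p\widehat\Gamma_p+y_{jp}+\frac{b_p}{\tau_p}(1-\chi_p)\psi_j,\qquad
y_{jp}\coloneqq\sum_{q\neq p,\;q\sim j}s_{jq}\Bigl(a_q\Gamma_q-\Bigl(b_q-\frac{\tau_q}{\tau_p}b_p\Bigr)\partial_\theta\Gamma_q\Bigr),
\]
and $y_{jp}$ is smooth there. By \eqref{eqn:expansion},
\begin{equation}\label{eqn:jump}
[w^v]_p=a_p\Bigl(2\log\frac1\delta-1\Bigr)+\sum_{j\sim p}s_{jp}y_{jp}(p)+O(\eps)\abs v .
\end{equation}

We turn to $F_p(w^v)$. The terms $\frac{b_p}{\tau_p}(1-\chi_p)\psi_j$ contribute $-b_pE_p$. Under the reflection in the diameter through $p$, $\chi_p$ is even and $\psi_j$ is odd, so $F_{jp}$ vanishes on even functions. Hence of $s_{jp}a_p\Gamma_p+y_{jp}$ only the odd part $y$ matters, and $y$ is smooth. Because $\mu_j(v)=0$, the function $s_{jp}a_p\Gamma_p+y_{jp}$ satisfies the Robin condition away from $p$, and then so does $y$. The vector field $\psi_j\nabla y-y\nabla\psi_j$ is therefore divergence free and tangent to $\Sp^1$. It follows that $-\tau_pF_{jp}(y)$ is its outward flux through any small arc $\{d_p=s\}$. To leading order
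\[
\psi_j=s_{jp}\tau_p\frac{\sin\vartheta}{d_p},\qquad y=\partial_\theta y_{jp}(p)\,d_p\sin\vartheta .
\]
Letting $s\to0$ we find
\begin{equation}\label{eqn:flux}
F_p(w^v)=-b_pE_p-\pi\sum_{j\sim p}s_{jp}\partial_\theta y_{jp}(p).
\end{equation}

Inserting \eqref{eqn:jump} and \eqref{eqn:flux} into the definition of $\mathcal G$ gives, up to $O(\eps)\abs v^2$,
\[
-\frac1\pi\mathcal G(v)=\sum_pa_p^2\Bigl(2\log\frac2{\tau_p}-3\Bigr)+\sum_p\sum_{j\sim p}s_{jp}\bigl(a_py_{jp}(p)+b_p\partial_\theta y_{jp}(p)\bigr).
\]
We eliminate the logarithm by \eqref{eqn:balance}. The coefficient of $a_pb_p$ is $\sum_{q\neq p}C_{pq}\frac{\tau_q}{\tau_p}\Gamma'(\theta_p-\theta_q)$, which vanishes because $\Gamma'$ is odd. The remaining terms add up to \eqref{eqn:H}.
\end{proof}

\paragraph{The signature of the interaction form.}
Let $\mA$ be the $(N-1)\times(N-1)$ matrix with entries $1$ next to the diagonal and $0$ elsewhere. Let $\Lambda$ be the diagonal matrix with entries $(\tau_{i-1}+\tau_{i+1})/\tau_i$, where $\tau_0=\tau_N=0$. We set
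\[
\mB\coloneqq\tfrac m2(2-\mA),\qquad\mM\coloneqq\tfrac m2(2-\Lambda),\qquad\mD\coloneqq\mB-\mM,\qquad M\coloneqq m\bigl(1-\cos\tfrac\pi N\bigr).
\]
The eigenvalues of $\mB$ are $m\lambda_j$, where $\lambda_j=1-\cos(j\pi/N)$ for $j=1,\ldots,N-1$. We denote the unit eigenvectors by $e_j$, with $e_1$ positive, and we let $e$ be the unit vector in the direction of $(\tau_1,\ldots,\tau_{N-1})$. By Lemma \ref{lem:charts}\,(i),
\begin{equation}\label{eqn:matrices}
e=e_1+O(1/m),\qquad\mM=M+O(1),\qquad\mB e=Me+O(1),\qquad\sk{\mB e,e}=M+O(1/m).
\end{equation}
Moreover $\mD e=0$ exactly, and $\mD\geq cm$ on $e^\perp$.

The Hermitian extension of $H$ is invariant under rotation through $2\pi/m$. It therefore splits over the $m$ \emph{sectors}
\begin{equation}\label{eqn:sector}
a_p=a_ie^{\ii k\theta_p},\qquad b_p=\ii\,b_ie^{\ii k\theta_p}\qquad(p\text{ in gap }i),
\end{equation}
where now $a,b\in\C^{N-1}$ and $-m/2<k\leq m/2$. Sectors $k$ and $-k$ are complex conjugate. Sectors with $\abs k\neq1$ lie in the complexification of $\mathcal V$. In the sector $k=1$ we have $\omega_i=\frac m2(a_i+b_i)e^{\ii\theta}$, so that $\mathcal V$ is given by $a+b=0$. We write $mH_k$ for the restriction of $H|_{\mathcal V}$ to the $k$-th sector. These forms are computed in Lemma \ref{lem:sums}.

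\begin{proposition}[Signature in each sector]\label{pro:signature}
There is $C_0=C_0(N)$ such that, for large $m$, the form $-H_k$ has type
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $(0,1)$ if $k=0$, and $(1,0)$ if $k=1$;
\item $(N,0)$ if $2\leq k\leq m/2$ and $k\leq M-C_0/m$;
\item $(N-1,0)$ if $M+C_0/m\leq k\leq m/2$, or if $N=3$ and $k=M=m/2$;
\item $(N-1,1)$ if $N\geq4$ and $\abs{k-M}<C_0/m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=0$, formula \eqref{eqn:H0} shows that $-H_0$ is uniformly positive on the hyperplane $\{b\perp e\}$. For $k=1$ we put $a=-b$ in \eqref{eqn:Hk} and find the matrix $2\mM-\mB-\frac m2\mD+O(1)$. It takes the value $M+O(1)$ on $e$ and is at most $-cm^2$ on $e^\perp$. This proves (i).

Let $2\leq k\leq m/2$. All estimates below are uniform in $k$. By \eqref{eqn:Hk} and \eqref{eqn:matrices}, the blocks of $H_k$ are, up to $O(1)$,
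\[
H_{aa}=M+\frac{\mB}{k-1},\qquad H_{ab}=\mB+\frac{\mB}{k-1}-2k,\qquad H_{bb}=M+\frac{\mB}{k-1}+k(\mB-k)-\frac m2\mD .
\]
Since $H_{aa}\geq cm$, the variable $a$ contributes $(N-1,0)$ to the type of $-H_k$. The rest is the type of $-\mS$, where $\mS=H_{bb}-H_{ab}H_{aa}^{-1}H_{ab}$. As $H_{ab}=O(m)$, we have
\begin{equation}\label{eqn:schur}
\mS=k(\mB-k)-\frac m2\mD+\Phi(\mB)+O(1),\qquad
\Phi(x)\coloneqq M+\frac x{k-1}-\frac{\bigl(x+\frac x{k-1}-2k\bigr)^2}{M+\frac x{k-1}}.
\end{equation}
Here $\Phi(\mB)=O(m)$ and $\Phi(M)=4k(M-k+1)/M$. From \eqref{eqn:matrices} and $\mD e=0$ we deduce
\begin{equation}\label{eqn:decisive}
\sk{\mS e,e}=k(M-k)\Bigl(1+\frac4M\Bigr)+O(1),
\end{equation}
and that the component of $\mS e$ in $e^\perp$ is $O(m)$. If $\abs{k-M}\geq C_0/m$ and $m$ is large, then $k\abs{M-k}\geq\lambda_1C_0/2$. For large $C_0$ the first term of \eqref{eqn:decisive} then exceeds any fixed bounded error by at least $1$. For $N=2$ the matrix $\mS$ is a scalar and we are done.

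\emph{The case $N\geq4$.} We claim that $\mS\leq-cm^2$ on $e^\perp$. Put $t=k/m\leq\frac12$. Up to $O(m)$, the matrix $\mS$ is $k(\mB-k)-\frac m2(\mB-M)$, whose eigenvalues are
\[
m^2\bigl(t(\lambda_j-t)-\tfrac12(\lambda_j-\lambda_1)\bigr).
\]
They are nonincreasing in $j$, so it suffices to consider $j=2$. We have $\lambda_2=2\lambda_1(2-\lambda_1)$, and hence
\[
t(\lambda_2-t)-\tfrac12(\lambda_2-\lambda_1)\leq\tfrac14\lambda_2^2-\tfrac12(\lambda_2-\lambda_1)\leq\lambda_1\bigl(5\lambda_1-\tfrac32\bigr)<0,
\]
because $\lambda_1\leq1-1/\sqrt2<0.3$. This proves the claim. Eliminating $e^\perp$ now changes \eqref{eqn:decisive} by $O(m)^2/(cm^2)=O(1)$. So the last direction has the sign of $M-k$ whenever $\abs{k-M}\geq C_0/m$, and (ii), (iii) and (iv) follow.

\emph{The case $N=3$.} By symmetry $\tau_1=\tau_2$. Thus $\mM=M=m/2$, $e=e_1$, and all matrices in \eqref{eqn:Hk} are diagonal in the basis $e_1,e_2$. Suppose first that $k<M$, so that $M-k\geq\frac12$. Then \eqref{eqn:decisive} is positive. On $e_2$ we have $\mB=3M$, and \eqref{eqn:schur} gives
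\[
\sk{\mS e_2,e_2}=-(m-k)(M-k)+\Phi(3M)+O(1).
\]
This is at most $-cm$, since $\Phi(3M)\leq0$. So (ii) holds.

Suppose now that $k=M$. We use \eqref{eqn:Hk} exactly. On both eigenvectors
\[
H_{aa}=M-2+\mX_++\mX_-,\qquad H_{bb}=M+\mX_++\mX_-,\qquad H_{ab}=\mp M+\mX_+-\mX_-,
\]
with the upper sign on $e_1$ and the lower sign on $e_2$, and $\mX_\pm=O(1)$. Up to $O(1/m)$, $\mS$ is therefore $4\mX_+-2$ on $e_1$ and $4\mX_--2$ on $e_2$. As $m\to\infty$, the value of $\mX_+$ on $e_1$ and the value of $\mX_-$ on $e_2$ both tend to
\[
\frac12\sum_{l\geq0}\Bigl(\frac{2-(-1)^l}{l+\frac12}-\frac{2+(-1)^l}{l+1}\Bigr)=\frac32\log2-\frac\pi4 .
\]
Both eigenvalues of $\mS$ thus tend to $6\log2-\pi-2<0$, which gives (iii).
\end{proof}

\paragraph{Conclusions.}
It remains to add up the contributions of the sectors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The surface $\Sigma$ has a finite symmetry group, so the rotations give three independent Jacobi fields and $\nul(\Sigma)\geq3$. For $N\geq3$ we have $M\leq m/2$, and $\dist(M,\Z)=\dist(m\cos\frac\pi N,\Z)$.

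Under the hypothesis of (i), case (iv) of Proposition \ref{pro:signature} does not occur. The $m-3$ sectors with $\abs k\geq2$ contribute $N-1$ negative directions each, and every sector with $1\leq\abs k<M$ contributes one more. So $-H|_{\mathcal V}$ has type $(i,1)$ with
\[
i=(m-3)(N-1)+2(\ceil M-1).
\]
Let $I\coloneqq i+3N-2=(N-1)m-1+2\ceil M$. Proposition \ref{pro:reduction} gives $\ind(\Sigma)\geq I$ and $\ind(\Sigma)+\nul(\Sigma)\leq I+3$. Since $\nul(\Sigma)\geq3$, this proves \eqref{eqn:main}.

Otherwise case (iv) occurs for exactly the two sectors $\pm k_0$, where $k_0$ is the integer nearest to $M$. With $I_0\coloneqq(N-1)m-1+2k_0$, the same count gives $\ind(\Sigma)\geq I_0$ and $\ind(\Sigma)+\nul(\Sigma)\leq I_0+5$. Hence $\nul(\Sigma)\leq5$, and both $\ind(\Sigma)$ and $I$ lie in $[I_0,I_0+2]$.

Finally, for $N\geq4$ the number $\cos(\pi/N)$ is algebraic and irrational. If $m\neq m'$ are exceptional values in $[X/2,X]$, then $\dist\bigl((m-m')\cos\frac\pi N,\Z\bigr)\leq4C_0/X$. Roth's theorem \cite{Roth} then gives $\abs{m-m'}\geq c_\eta X^{1-\eta}$ for every $\eta>0$. So $[X/2,X]$ contains $O(X^\eta)$ exceptional values, and we sum over dyadic intervals.
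\end{proof}

For $N=2$ we have $M=m$, so that every sector $k\neq0$ contributes an additional negative direction. The same count then yields index $2m$ and nullity $3$, in agreement with \cite{KS,Tran26}.

\appendix

\section{Lattice sums}

Here we evaluate \eqref{eqn:H} on the sectors \eqref{eqn:sector}. For $l\in\Z$ set $\mA_l\coloneqq2-(-1)^l\mA$ and $\Lambda_l\coloneqq2-(-1)^l\Lambda$. For $1\leq k\leq m/2$ set
\[
\mY_\pm\coloneqq\frac m2\sum_{l\geq1}\Bigl(\frac{\mA_l}{ml\pm k-1}-\frac{\Lambda_l}{ml-1}\Bigr),\qquad
\mX_+\coloneqq\frac{\mB}{k-1}+\mY_+\quad(k\geq2),\qquad\mX_-\coloneqq\mY_- .
\]
The series is the sum of an absolutely convergent series and two alternating ones, and $\mY_\pm=O(1)$ uniformly in $k$.

\begin{lemma}[The forms $H_k$]\label{lem:sums}
We have
\begin{equation}\label{eqn:H0}
H_0=-2\abs a^2-\bigl(1+O(1/m)\bigr)\sk{\mD a,a}-\bigl(\tfrac m2+O(1)\bigr)\sk{\mD b,b},
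\end{equation}
and for $1\leq k\leq m/2$
\begin{equation}\label{eqn:Hk}
\begin{aligned}
H_k={}&\sk{(\mM-2)a,a}+2\re\sk{(\mB-2k)a,b}+\sk[\big]{\bigl(\mM+k(\mB-k)-\tfrac m2\mD\bigr)b,b}\\
&+\sk{\mX_+(a+b),a+b}+\sk{\mX_-(a-b),a-b}.
\end{aligned}
\end{equation}
For $k=1$, where $a+b=0$, the term with $\mX_+$ is omitted.
\end{lemma}

\begin{proof}
Insert the factor $e^{-s\abs n}$ in \eqref{eqn:Gamma}. As $s\downarrow0$ the resulting smooth functions converge to $\Gamma$, with all derivatives, away from $\theta\in2\pi\Z$. For these smooth even functions the terms $p=q$ of the first sum in \eqref{eqn:H} vanish, so they may be included.

Fix $p$ and sum $e^{\ii(n-k)(\theta_p-\theta_q)}$ over the ribbons $q$ of one gap. The result is $0$ unless $n=k+ml$ with $l\in\Z$. In that case it is $m$ for the gap of $p$ and $(-1)^lm$ for an adjacent gap. Hence $H_k+2\abs a^2$ is the limit as $s\downarrow0$ of
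\begin{equation}\label{eqn:abel}
\frac m2\sum_{\substack{n=k+ml\\\abs n\neq1}}e^{-s\abs n}\frac{\sk{\mA_l(a+nb),a+nb}}{\abs n-1}
-\frac m2\sum_{n=ml}e^{-s\abs n}\frac{\sk{\Lambda_la,a}+n^2\sk{\Lambda_lb,b}}{\abs n-1}.
\end{equation}
Put $t=k/m$. Summing geometric series over $n=k+ml$, $l\in\Z$, with weight $e^{-s\abs n}$, one finds up to $o(1)$
\begin{equation}\label{eqn:geometric}
\begin{aligned}
\sum1&=\frac2{ms},&\sum\sgn n&=1-2t,&\sum\abs n&=\frac2{ms^2}-\frac m6+mt(1-t),\\
\sum(-1)^l&=0,&\quad\sum(-1)^l\sgn n&=1,&\quad\sum(-1)^l\abs n&=k-\frac m2 .
\end{aligned}
\end{equation}
The middle column requires $k\geq1$, while the other two also hold for $k=0$.

Let $k=0$. The mixed terms in \eqref{eqn:abel} cancel between $l$ and $-l$, and $\frac m2(\mA_l-\Lambda_l)=(-1)^l\mD$. The coefficient of $\sk{\mD a,a}$ is $\sum_l(-1)^l/(m\abs l-1)=-1+O(1/m)$. Since $n^2/(\abs n-1)=\abs n+1+1/(\abs n-1)$, the coefficient of $\sk{\mD b,b}$ is $-m/2+O(1)$ by \eqref{eqn:geometric}. This is \eqref{eqn:H0}.

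Let $k\geq1$. We apply to \eqref{eqn:abel} the identities
\[
\frac{(a+nb)^2}{\abs n-1}=\frac{(a+b\sgn n)^2}{\abs n-1}+2ab\sgn n+(\abs n+1)b^2,\qquad
\frac{a^2+n^2b^2}{\abs n-1}=\frac{a^2+b^2}{\abs n-1}+(\abs n+1)b^2,
\]
read as identities for the Hermitian forms $\mA_l$ and $\Lambda_l$. If $k=1$, the polynomial part of the missing term $n=1$ is $2(a+b)b=0$, so it can be included in the sums.

The fraction with $n=0$ in the second sum gives $\sk{\mM a,a}+\sk{\mM b,b}$. Since $2(a^2+b^2)=(a+b)^2+(a-b)^2$, the other fractions of both sums combine to the second line of \eqref{eqn:Hk}. By \eqref{eqn:geometric}, the terms $2ab\sgn n$ give the matrix $\frac m2\bigl(2(1-2t)-\mA\bigr)=\mB-2k$. The terms $(\abs n+1)b^2$ give
\[
k(m-k)-\frac m2\Bigl(k-\frac m2\Bigr)\mA-\frac{m^2}4\Lambda=k(\mB-k)-\frac m2\mD .\qedhere
\]
\end{proof}

\section{The Jacobi operator on the model ribbon}

\begin{lemma}[Low spectrum of $Q_p$]\label{lem:ribbon}
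For large $m$, the first eigenvalue of $Q_p$ on $Y_p$ with respect to $L^2(R_p)$ is at most $-1/2$, and the second is at least $T_p^{-2}$. In particular $Q_p|_{Y_p}$ has type $(1,0)$.
\end{lemma}

\begin{proof}
Write $T=T_p$ and $\mathfrak q(\varphi)=\int(\varphi'^2-2\varphi^2\sech^2t)\,dt$. Suppose that $\varphi$ is smooth on $[0,T]$ and vanishes at both ends, and put $\varphi=g\tanh t$. Since $\tanh t$ solves the corresponding equation, $\mathfrak q(\varphi)=\int_0^Tg'^2\tanh^2t\,dt$. As $\tanh$ is increasing, $\abs{\varphi(t)}\leq\int_t^T\abs{g'}\tanh$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:half}
\mathfrak q(\varphi)\geq T^{-2}\int_0^T\varphi^2\,dt .
\end{equation}
Now expand $f\in Y_p$ as $\sum_{n\geq0}\varphi_n(t)\cos n(\vartheta+\frac\pi2)$. On the $n$-th mode, $Q_p$ is a positive multiple of $\mathfrak q(\varphi_n)+n^2\int\varphi_n^2$. For $n\geq2$ the eigenvalues are at least $n^2-2\geq2$. For $n=1$ the condition $\ell_p(f)=0$ means $\varphi_1(0)=0$, so the eigenvalues are at least $1$ by \eqref{eqn:half}. For $n=0$ the second eigenfunction is odd, so its eigenvalue is at least $T^{-2}$ by \eqref{eqn:half}. The first eigenvalue is at most $-1/2$ for large $T$, because $\sech t$ is an eigenfunction on $\R$ with eigenvalue $-1$. Since the potential is bounded, these estimates give the corresponding moderate bounds in $H^1$.
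\end{proof}

\end{document}
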